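# Long-time asymptotics for the Dirichlet problem for the derivative nonlinear Schrödinger equation on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the derivative nonlinear Schrödinger equation on the half-line with Schwartz initial and Dirichlet data. If the mass is eventually below the sharp threshold $2\pi$, we prove that the Neumann value equals $c_*t^{-3/2}+O(t^{-2})$. We then find the long-time asymptotics of the solution near the boundary and along almost every ray. Nothing is assumed about the Neumann value or about the zeros of the spectral functions.

## 1. Introduction

The derivative nonlinear Schrödinger (DNLS) equation
$$iu_t+u_{xx}=i(|u|^2u)_x \tag{1.1}$$
governs Alfvén waves and self-steepening optical pulses. It has a Lax pair [13], and its long-time behavior on the line has been determined by nonlinear steepest descent [6], first without solitons [14] and later with them [12].

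We consider (1.1) for $x,t\ge0$ with prescribed data $u(x,0)=u_0(x)$ and $u(0,t)=g_0(t)$. Erdoğan, Gürel and Tzirakis [8] proved local well-posedness, and global well-posedness for small data. Wu [17] found solutions with $g_0=0$ that blow up. The unified transform [9] represents $u$ by a Riemann–Hilbert (RH) problem [15], which also involves the unknown Neumann value $g_1(t)=u_x(0,t)$.

The closest earlier result is due to Arruda and Lenells [3], who obtained
$$u(x,t)=\frac{u_a(x,t)}{\sqrt t}+O\Big(\frac{\ln t}{t}\Big) \tag{1.2}$$
for bounded $x/t$, with $u_a$ explicit. They assume that $g_1$ is a Schwartz function, that two spectral functions have no zeros, and that the data are compatible to all orders at the origin.

We remove these assumptions when the mass $\int_0^\infty|u|^2dx$ is eventually below $2\pi$. For $g_0=0$, this covers every Schwartz $u_0$ with $u_0(0)=0$ and $\|u_0\|_{L^2}^2<2\pi$, and the constant cannot be increased. We also show that the Schwartz hypothesis on $g_1$ fails for typical small data. For arbitrary mass, we obtain (1.2) off a null set of rays under a mild decay condition on $g_1$.

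For the defocusing cubic equation, decay of the Neumann value was proved in [2], and unconditional asymptotics for zero initial data in [1]. A related treatment of the focusing Robin problem appears in [19]. The method of [1] compares the solution with an odd solution on the line. Equation (1.1) presents two further difficulties.

(a) It is not invariant under $x\mapsto-x$, so odd extension fails even when $g_0=0$. The conservation laws give only $g_1\in L^2$, which does not exclude the scale-invariant rate $t^{-3/4}$. We exclude this rate by combining a trace formula with an almost conserved spectral quantity. A Volterra equation for $g_1$ then gives the true rate.

(b) The spectral functions may have real zeros, or infinitely many zeros. We arrange the steepest descent so that only zeros on the vertical line through the critical point matter.

The trace formula is the one used in [4, 10]. We also use Zhou's device of normalizing eigenfunctions at a distant point [18], and the $\bar\partial$ method of Dieng, McLaughlin and Miller [7].

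### 1.1. Organization of the paper

Section 2 contains preliminaries, and Section 3 states the results. Section 4 prepares the Lax pair. The Neumann value is treated in Section 5. Formula (1.2) is proved in Sections 6–8, and Appendix A contains the a priori estimates.

## 2. Preliminaries

We write
$$\omega=4\lambda^2,\qquad t\Phi=2i\lambda x+i\omega t,\qquad\langle\lambda\rangle=1+|\lambda|,\qquad f^*(\lambda)=\overline{f(\bar\lambda)}.$$
The open quadrants of the $\lambda$-plane are $\mathcal D_1,\dots,\mathcal D_4$. The symbol $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$.

Throughout, $u_0,g_0\in\mathcal S([0,\infty))$ and $u_0(0)=g_0(0)$. By [8, Theorem 1.2], there is a unique maximal solution $u\in C([0,T_{\max});H^2(\mathbb R_+))$. It depends continuously on the data, and its $H^2$ norm is unbounded if $T_{\max}<\infty$. In particular, $g_1$ is continuous. Let $M(t)=\|u(t)\|_{L^2}^2$.

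**Assumption 2.1.** $\limsup_{t\to T_{\max}}M(t)<2\pi$.

**Lemma 2.2.** *(a) Under Assumption 2.1, $T_{\max}=\infty$ and $g_1\in L^2(0,\infty)$.*

*(b) Given $M_0<2\pi$ and $R>0$, there is $\varepsilon>0$ such that Assumption 2.1 holds whenever $M(0)\le M_0$, $\|u_0\|_{H^1}+\|g_0\|_{H^1}\le R$ and $\|g_0\|_{L^2}\le\varepsilon$.*

*Proof.* See Appendix A. ∎

With $G=iu_x+|u|^2u$, the Lax pair is $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where
$$U=\begin{pmatrix}-i\lambda&u\\ \lambda\bar u&i\lambda\end{pmatrix},\qquad V=\begin{pmatrix}-2i\lambda^2-i\lambda|u|^2&2\lambda u+G\\ \lambda(2\lambda\bar u+\bar G)&2i\lambda^2+i\lambda|u|^2\end{pmatrix}.$$
For $\operatorname{Im}\lambda>0$, define $\psi=(\psi_1,\psi_2)^T$ by
$$\psi_1(x)=-\int_x^\infty e^{2i\lambda(x'-x)}u\psi_2\,dx',\qquad\psi_2(x)=1-\lambda\int_x^\infty\bar u\psi_1\,dx'. \tag{2.1}$$
By Young's inequality, the Neumann series for $\psi_2$ is dominated by $\exp(|\lambda|M/(2\operatorname{Im}\lambda))$. Thus $\psi$ is analytic in $\lambda$ and continuous in $u\in L^2$. Integration by parts gives, as $\lambda\to\infty$ nontangentially,
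$$\frac{2i\lambda\psi_1}{\psi_2}\to u,\qquad\psi_2=e^{\frac i2\int_x^\infty|u|^2dx'}+O(\lambda^{-1}). \tag{2.2}$$

Since $u,u_x\to0$ as $x\to\infty$, locally uniformly in $t$, the vector $\psi e^{t\Phi/2}$ solves both Lax equations. It is smooth up to $\lambda\in\mathbb R$ at $t=0$, and hence at all times. We set
$$\mathsf b(\lambda,t)=\psi_1(0,t,\lambda),\qquad\mathsf a(\lambda,t)=\psi_2(0,t,\lambda).$$

## 3. Main results

**Theorem 3.1 (The Neumann value).** *Under Assumption 2.1, there is $c_*\in\mathbb C$ such that*
$$g_1(t)=c_*t^{-3/2}+O(t^{-2}),\qquad t\to\infty.$$
*Moreover, for large $t$ and $0\le h\le1$,*
$$|g_1(t)|\le Ct^{-3/2},\qquad|g_1(t+h)-g_1(t)|\le Ct^{-5/2}h^{3/4}. \tag{3.1}$$

**Theorem 3.2 (Asymptotics of the solution).** *Suppose that Assumption 2.1 holds or, more generally, that $u$ is a global solution of any mass satisfying (3.1). Then the limits*
$$d(\lambda)=\lim_{t\to\infty}\mathsf a(\lambda,t),\qquad r(\lambda)=\lim_{t\to\infty}e^{-i\omega t}\frac{\overline{\mathsf b(\lambda,t)}}{\mathsf a(\lambda,t)}$$
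*exist, the first for $\lambda\in\bar{\mathcal D}_2$ and the second for $\lambda\le0$ with $d(\lambda)\ne0$. The set*
$$\mathcal V=\{-4\operatorname{Re}\lambda:\lambda\in\bar{\mathcal D}_2,\ d(\lambda)=0\}$$
*is closed and has measure zero.*

*Let $\mathcal I\subset[0,\infty)\setminus\mathcal V$ be compact. Uniformly for $x>0$ with $x/t\in\mathcal I$,*
$$u(x,t)=\sqrt{\frac{\nu}{2|\lambda_0|t}}\;e^{i\alpha}+O\Big(\frac{\ln t}t\Big),\qquad t\to\infty, \tag{3.2}$$
*where $\lambda_0=-x/(4t)$, $\nu=\frac1{2\pi}\ln(1-\lambda_0|r(\lambda_0)|^2)$, and*
$$\alpha=\frac\pi4-\arg r(\lambda_0)-\arg\Gamma(i\nu)+4t\lambda_0^2+\nu\ln(8t\lambda_0^2)+\frac2\pi\operatorname{Re}\int_{\lambda_0}^{\lambda_0+i\infty}\log\Big(1-\frac{\lambda_0}s\Big)\frac{d'(s)}{d(s)}\,ds.$$

*Under Assumption 2.1, we have $0\notin\mathcal V$, $r(0)=0$, and*
$$c_*=\frac{e^{-\pi i/4}}{8\sqrt\pi}\,\overline{r'(0^-)}. \tag{3.3}$$

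**Proposition 3.3.** *Let $g_0=0$ and $u_0=\varepsilon f$, where $f\in C_c^\infty(0,\infty)$ and $\int xf\,dx\neq0$. Then $c_*\ne0$ for all small $\varepsilon>0$.*

**Remark 3.4 (Effect of the boundary).** Up to unimodular constants, $r$ and $d$ are the functions used in [3]. There, (3.1) is automatic, $\mathcal V$ is empty, and $r$ vanishes to all orders at $0$. When $c_*\ne0$, the zero of $r$ is simple, and the coefficient of $t^{-1/2}$ in (3.2) vanishes only linearly in $x/t$.

**Remark 3.5 (The threshold).** Wu [17, Theorem 1.2] proved finite-time blow-up when $g_0=0$, $u_0\in H^2$, $xu_0\in L^2$, and the energy $E$ of Appendix A is negative. Since the constant in (A.2) is sharp, such data exist in $C_c^\infty(0,\infty)$ with any mass above $2\pi$. We make no claim about the Neumann value at the threshold, or about the rays in $\mathcal V$.

## 4. Transformations of the Lax pair

**Lemma 4.1.** *The function $\psi$ has a smooth extension to $\lambda\in\mathbb C$ such that*
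$$X=\begin{pmatrix}\psi_2^*&\psi_1\\ \lambda\psi_1^*&\psi_2\end{pmatrix}$$
*has determinant one, $Xe^{-t\Phi\sigma_3/2}$ solves the Lax pair, and*
$$\bar\partial X=X\begin{pmatrix}0&w^*e^{-t\Phi}\\ \lambda we^{t\Phi}&0\end{pmatrix}. \tag{4.1}$$
*Here $w(\lambda)$ is supported in $0\le\operatorname{Im}\lambda\le1$, and $|w|\le C_N|\operatorname{Im}\lambda|^N\langle\lambda\rangle^{-N}$ for all $N$. For fixed $(x,t)$, we have $\psi=O(e^{C|\lambda|^2})$.*

*Proof.* For large $x_0$, choose a small $f\in\mathcal S(\mathbb R)$ that equals $u_0$ on $[x_0,\infty)$. We use the standard direct scattering theory on the line [13, 12]. The left Jost vector $\varphi$ and the function $a_f=\det(\varphi,\psi)$ are analytic in $\mathbb C_+$, and smooth and bounded on its closure. By smallness, $a_f$ has no zeros there. For real $\lambda$, the first column of $X(x_0,0,\lambda)$ equals
$$\varphi/a_f+\lambda r_fe^{2i\lambda x_0}\psi,\qquad r_f\in\mathcal S(\mathbb R).$$
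Use this formula in $\mathbb C_+$ with an almost analytic extension of $r_f$, and put $w=\bar\partial r_f$ there. This defines $\psi^*$ in $\mathbb C_+$, that is, $\psi$ in $\mathbb C_-$. Now transport from $(x_0,0)$ by the Lax pair, whose fundamental solution is entire in $\lambda$ and $O(e^{C|\lambda|^2})$. ∎

We next remove the large terms involving $g_0$ from $V$. Fix $\lambda_*\in\{-1,1\}$, and let $\Omega=\{|\lambda-\lambda_*|\ge\frac12\}\cup\{\infty\}$.

**Lemma 4.2.** *Suppose $g_1\in L^2(0,\infty)$. There is a matrix $\mathcal G(t,\lambda)=I+O(t^{-\infty})$ of determinant one, analytic near $\Omega$, such that*
$$\mathcal G^{-1}X(0,t,\lambda)=\begin{pmatrix}a^*&b\\ \lambda b^*&a\end{pmatrix},\qquad b_t=-i\omega b+qa,\qquad a_t=\lambda q^*b. \tag{4.2}$$
*Here $q=ig_1+c_0+c_1g_1+c_2\bar g_1$. The $c_j(t,\lambda)$ are analytic near $\Omega$ and satisfy $|c_j|+|\partial_tc_j|/(1+|g_1|)=O(t^{-\infty})$ uniformly there. At $\lambda=0$, $\mathcal G$ is upper triangular with unit diagonal. At $\lambda=\infty$, it is lower triangular with unimodular diagonal.*

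*Proof.* Put $Z=\frac1{2i(\lambda-\lambda_*)}\begin{pmatrix}0&g_0\\-\lambda\bar g_0&0\end{pmatrix}$ and write
$$e^{-Z}\big(V|_{x=0}\,e^Z-\partial_te^Z\big)=\Big(e_0-\frac{i\omega}2\Big)\sigma_3+\begin{pmatrix}0&q_0\\ \lambda q_0^*&0\end{pmatrix},\qquad e_0^*=-e_0.$$
To expand at infinity, let $\lambda=k^2$ and $Q=\begin{pmatrix}0&g_0\\ \bar g_0&0\end{pmatrix}$, and conjugate by $k^{\sigma_3/2}$. Then $V$ and $Z$ become
$$-2ik^4\sigma_3+2k^3Q-ik^2|g_0|^2\sigma_3+O(k)\qquad\text{and}\qquad\frac{\sigma_3Q}{2ik}+O(k^{-3}).$$
The terms of order $k^3$ and $k^2$ cancel in $V+[V,Z]+\frac12[[V,Z],Z]$. By parity, $e_0$ and $q_0$ are analytic at $\infty$. Both $e_0$ and $q_0-ig_1$ are affine in $g_1,\bar g_1$, with coefficients that are Schwartz in $t$. Take $\mathcal G=e^Z\exp(-\sigma_3\int_t^\infty e_0)$ and $q=q_0\exp(2\int_t^\infty e_0)$. ∎

Where $a\ne0$, define $\beta=b/a$ and $r_t=e^{-i\omega t}b^*/a$. The subscript on $r_t$ is a label, not a derivative. Let $q_\infty(t)=q(t,\infty)$. Equations (4.1) and (4.2) give
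$$\partial_t\beta=-i\omega\beta+q_\infty+f,\qquad f:=q-q_\infty-\lambda q^*\beta^2, \tag{4.3}$$
$$\partial_tr_t=e^{-i\omega t}q^*a^{-2},\qquad\bar\partial\beta=w^*e^{-i\omega t}a^{-2},\qquad\bar\partial r_t=w\ \text{ in }\mathbb C_+. \tag{4.4}$$

## 5. The Neumann value

In this section, Assumption 2.1 holds and $\lambda_*=-1$. Choose $M_*<2\pi$ and $T_0$ with $M(t)\le M_*$ for $t\ge T_0$. Fix $0<\vartheta<\pi/12$ with $3\vartheta<\pi/2-M_*/4$, and define the sectors
$$S=\{-\vartheta\le\arg\lambda\le\tfrac\pi2+\vartheta\},\qquad S_0=\{|\arg\lambda|\le\vartheta\},\qquad S_+=\{\vartheta\le\arg\lambda\le\tfrac\pi2+2\vartheta\}.$$

### 5.1. Consequences of the mass bound

**Lemma 5.1.** *Let $\mathsf a,\mathsf b$ be defined by (2.1) from any $L^2$ potential of mass $M\le M_*$. The following hold with $C$ depending only on $M_*$ and $\vartheta$.*

*(a) On $S_+$, $\mathsf a$ has an analytic logarithm, continuous in the potential, and $|\log\mathsf a|+|\lambda|^{1/2}|\mathsf b|\le C$.*

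*(b) The function $\mathfrak m(\sigma)=2\operatorname{Im}\log\mathsf a(i\sigma)$ is nondecreasing, and*
$$\sigma|\mathsf b(i\sigma)|^2\le CK^2\big(\mathfrak m(2K\sigma)-\mathfrak m(K\sigma)\big),\qquad\sigma>0,\ K\ge1. \tag{5.1}$$

*Proof.* By density, we may take the potential in $C_c^\infty(0,\infty)$. Then $\mathsf a,\mathsf b$ are entire, $\mathsf a(0)=1$, and $|\mathsf a|^2-\lambda|\mathsf b|^2=1$ on $\mathbb R$. Both $\mathsf a-e^{iM/2}$ and $\mathsf b$ are $O(1/\lambda)$ in $\overline{\mathbb C_+}$. If $\lambda_j$ are the zeros of $\mathsf a$ in $\mathbb C_+$, the canonical factorization reads
$$\mathsf a(\lambda)=\prod_j\frac{1-\lambda/\lambda_j}{1-\lambda/\bar\lambda_j}\,\exp\Big(\frac i2\int_{\mathbb R}\frac{\lambda\,d\mu(s)}{\lambda-s}\Big),\qquad d\mu=\frac{\ln|\mathsf a(s)|^2}{\pi s}\,ds\ge0.$$
Since $|\mathsf a|\ge1$ on $[0,\infty]$, deforming the potential to zero shows that $\arg\mathsf a$ increases by $M/2$ along this ray. Therefore
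$$M=\mu(\mathbb R)+4\sum_j\theta_j,\qquad\theta_j=\pi-\arg\lambda_j.$$
In particular, $\theta_j<\pi/2-3\vartheta$. The logarithm of the $j$th factor is thus $O(\theta_j)$ on $S_+$, which bounds $\log\mathsf a$. The bound on $\mathsf b$ follows from (2.1).

Write $\lambda_j=-\xi_j+iy_j$, so that $\xi_j>0$. This zero contributes
$$\frac{2\xi_j}{\xi_j^2+(\sigma-y_j)^2}-\frac{2\xi_j}{\xi_j^2+(\sigma+y_j)^2}>0$$
to $\mathfrak m'(\sigma)$. The measure contributes $\int\sigma^2(\sigma^2+s^2)^{-1}d\mu$ to $\mathfrak m(\sigma)$. Hence $\mathfrak m$ is nondecreasing, and
$$\mathfrak m(2K)-\mathfrak m(K)\ge\frac3{4K^2}\int\frac{s^2\,d\mu(s)}{(1+s^2)^2}.$$
Let $\mathsf a_+$ be the exponential factor with $\mu$ restricted to $\mathbb R_+$. Then $|\mathsf a_+|\ge1$ in $\mathbb C_+$ and $|\mathsf a_+(i)|\le C$. The inequality $1-e^{-y}\le y$ gives $|\mathsf b/\mathsf a_+|^2ds\le\pi\,d\mu$ on $\mathbb R$. Evaluating the Hardy space function $\lambda(\lambda+i)^{-2}\mathsf b/\mathsf a_+$ at $i$ proves (5.1) for $\sigma=1$. The general case follows by scaling. ∎

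After increasing $T_0$, part (a) also holds for $a,b$ when $t\ge T_0$.

### 5.2. A Volterra equation

Let $n(s)=|g_1(s)|+(1+s)^{-2}$, so that $|q|\le Cn$. For $\theta\in\{\frac12,1\}$, set
$$\kappa_\theta(t)=\sup_{y>0}\,y^\theta\int_0^te^{-y(t-s)}n(s)\,ds,\qquad\mathcal B(\lambda,t)=\frac{\kappa_\theta(t)}{(|\lambda|^2+1/t)^\theta}.$$
Note that $\kappa_\theta(t)\ge ct^{-\theta}$ for $t\ge1$.

**Lemma 5.2.** *There are $T_1,C,\varepsilon_1>0$ with the following properties whenever $t\ge T_1$ and $\kappa_\theta(t)\le1$. On $S$, we have $|b|\le C\mathcal B$, and $C^{-1}\le|a|\le C$ wherever $|\lambda|^{1/2}\mathcal B\le\varepsilon_1$. For each $N$, the functions $a,b$ differ by $O(t^{-N}\langle\lambda\rangle^{-N})$ from functions $\hat a,\hat b$ analytic in the interior of $S$.*

*Proof.* Integrate from time $T_0$, using (4.2) on the ray $\arg\lambda=\pi/2+\vartheta$ and (4.4) on the ray $\arg\lambda=\vartheta$. By Lemma 5.1(a), $b$ on the first ray and $b^*$ on the second are bounded for large $t$ by
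$$Ce^{-c|\lambda|^2t}+C\int_0^te^{-c|\lambda|^2(t-s)}n(s)\,ds\le C\mathcal B.$$
Thus $|b|\le C\mathcal B$ on $\partial S$. The identity $aa^*=1+\lambda bb^*$ then gives
$$|a|\le C(1+|\lambda|^{1/2}\mathcal B)\qquad\text{on }\partial S_0. \tag{5.2}$$

Let $W_0$ be the last matrix in (4.1) at $x=0$. On $S_0$, the exponentials in its nonzero entries are at most $e^{-8t(\operatorname{Im}\lambda)^2}$. Hence $W_0=O(t^{-N}|\lambda|\langle\lambda\rangle^{-N})$ there for every $N$.

For $\varepsilon>0$, the row vector $v=e^{-\varepsilon\lambda^3}(\frac{\lambda}{\lambda+1})^{1/2}(a^*,b)$ is bounded on $S_0$ and satisfies $\bar\partial v=vW_0$. On $\partial S_0$, we have $|v|\le Ct$. Subtract the solid Cauchy transform of $vW_0$ and apply the maximum principle. This gives $\sup|v|\le Ct+O(t^{-\infty})\sup|v|$. Letting $\varepsilon\to0$, we obtain
$$|a|+|b|\le Ct(1+|\lambda|^{-1/2})\qquad\text{on }S_0.$$
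Consequently, $\bar\partial a$ and $\bar\partial b$ are $O(t^{-N}\langle\lambda\rangle^{-N})$ on $S$ for every $N$. Define
$$\hat b(\lambda)=b(\lambda)-\frac1\pi\iint_S\Big(\frac{s+1}{\lambda+1}\Big)^N\frac{\bar\partial b(s)}{\lambda-s}\,dA(s),$$
and define $\hat a$ in the same way. These functions are continuous on $S$ and grow at most polynomially.

Apply the Phragmén–Lindelöf principle to $(\lambda+t^{-1/2})^{2\theta}\hat b$ on $S$, and to $\hat a/(1+\kappa_\theta\lambda^{1/2}(\lambda+t^{-1/2})^{-2\theta})$ on $S_0$. It extends the bound on $b$ to $S$ and (5.2) to $S_0$. The lower bound on $|a|$ follows from $aa^*=1+\lambda bb^*$ on $S_0$, and from Lemma 5.1 elsewhere. ∎

For $R\ge0$, let $S_R=S\cap\{|\lambda|\ge R\}$ when $R>0$, and let $\gamma_R$ be the boundary of $S\cap\{|\lambda|\ge R\}$, oriented with this set on its left.

**Lemma 5.3.** *Let $T_1\le t_1<t$. Suppose $\kappa_\theta(s)\le1$ and $|\lambda|^{1/2}\mathcal B(\lambda,s)\le\varepsilon_1$ for $t_1\le s\le t$ and $|\lambda|\ge R$. Then*
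$$-2\pi q_\infty(t)=\int_{\gamma_R}e^{-i\omega(t-t_1)}\beta(\lambda,t_1)\,d\omega+\int_{t_1}^t\!\int_{\gamma_R}e^{-i\omega(t-s)}f(\lambda,s)\,d\omega\,ds+\mathcal E(t), \tag{5.3}$$
*where $\mathcal E=O(t^{-\infty})$ and $\mathcal E'=(1+n(t))\,O(t^{-\infty})$.*

*Proof.* Write (4.3) in Duhamel form, multiply by $e^{-i\omega h}$ with $h>0$, and integrate over $\gamma_R$. The term containing $q_\infty(s)$ vanishes by Cauchy's theorem. Since $f=O(1/\lambda)$, the other two terms tend to the integrals in (5.3) as $h\to0$.

The Duhamel formula also shows that $i\omega\beta(\lambda,t)\to q_\infty(t)$ along both rays of $\partial S$. By the Phragmén–Lindelöf and Lindelöf theorems applied to $\omega\hat b/\hat a$, the convergence is uniform in $S$. Move $\gamma_R$ to $\gamma_{h^{-1/2}}$ by Stokes' theorem and rescale. We find
$$\lim_{h\to0}\int_{\gamma_R}e^{-i\omega h}\beta(\lambda,t)\,d\omega=-2\pi q_\infty(t)+16i\iint_{S\cap\{|\lambda|\ge R\}}\lambda\,\bar\partial\beta\,dA.$$
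The last term is $-\mathcal E(t)$. Its bounds follow from (4.2) and (4.4). ∎

### 5.3. Exclusion of the critical rate

**Lemma 5.4.** *We have $n(t)=o(t^{-3/4})$.*

*Proof.* **Step 1: $n(t)\to0$.** For $T<t$,
$$\kappa_{1/2}(t)\le\|n\|_{L^2(T,\infty)}+(t-T)^{-1/2}\|n\|_{L^1(0,T)}.$$
Thus $\kappa_{1/2}\to0$. Use (5.3) with $\theta=\frac12$, $R=1$ and $t_1<t\le t_1+1$. It gives
$$n(t)\le\varepsilon(t-t_1)^{-1/2}+\varepsilon\int_{t_1}^t(t-s)^{-1/2}n(s)\,ds,$$
where $\varepsilon\to0$ as $t_1\to\infty$. Taking the supremum of $(t-t_1)^{1/2}n(t)$, we get $n(t_1+1)\le2\varepsilon$.

**Step 2: choice of scale.** Suppose that $n(\tau_j)\ge c\tau_j^{-3/4}$ for some $\tau_j\to\infty$. Let $t_j$ maximize $n(s)\min(1,s/\tau_j)^{7/8}$, and define $\ell=\ell_j$ by $\ell^{3/2}=n(t_j)$. Then
$$t_j\to\infty,\qquad\ell\to0,\qquad\ell\ge ct_j^{-1/2},\qquad n(s)\le\ell^{3/2}\max(1,t_j/s)^{7/8}.$$
It follows that $\kappa_1(t)\le C\ell^{3/2}$ for $t\ge t_j/2$. By Lemma 5.2, there is $C_1$ such that
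$$n(t)\le C\ell^{3/2},\qquad|\beta(\lambda,t)|\le C\ell^{3/2}|\lambda|^{-2},\qquad t\ge t_j/2,\ \lambda\in S_{C_1\ell}. \tag{5.4}$$
Fix a small $\tau\in(0,C_1^{-2})$ for which $s_j:=t_j-\tau\ell^{-2}\ge t_j/2$.

**Step 3: an almost conservation law.** Let $\lambda=\ell z$, with $z$ fixed, $|z|\ge C_1$ and $\arg z=\pi/2\pm\vartheta$. For $t\ge s_j$, the following identities hold up to errors $O(t^{-\infty})$. Powers of $\ell^{-1}\le Ct^{1/2}$ do not affect these errors. First,
$$\partial_t\beta=-i\omega\beta+ig_1+i\lambda\bar g_1\beta^2,\qquad\partial_t\log a=-i\lambda\bar g_1\beta,$$
and hence
$$\partial_t\Big(|\beta|^2-2\operatorname{Re}\frac{\log a}\lambda\Big)=2|\beta|^2\big(\operatorname{Im}\omega+\operatorname{Re}(i\lambda\bar g_1\beta)\big).$$
If $C_1$ is large, $\operatorname{Im}\omega$ dominates the last bracket by (5.4). Lemma 5.1(a) therefore gives
$$\int_{s_j}^\infty|\beta|^2dt\le C|\lambda|^{-3}+O(t_j^{-\infty}). \tag{5.5}$$
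With the notation $\beta^\sharp(\lambda)=\overline{\beta(-\bar\lambda)}$, we also have
$$\partial_t\big(\log a-(\log a)^\sharp-\lambda\beta\beta^\sharp\big)=-i\lambda^2\beta\beta^\sharp(\bar g_1\beta+g_1\beta^\sharp).$$
By (5.4), the right side is at most $C\ell^3|\beta\beta^\sharp|$, and $|\lambda\beta\beta^\sharp|\le C|z|^{-3}$. Put $F=\log\mathsf a-(\log\mathsf a)^\sharp$. Using (5.5), we obtain
$$\sup_{T\ge s_j}|F(\ell z,s_j)-F(\ell z,T)|\le C|z|^{-3}+o(1),\qquad j\to\infty. \tag{5.6}$$

**Step 4: rigidity.** By Montel's theorem, $F(\cdot,T)$ converges along some sequence $T\to\infty$ to a function $F_\infty$ on $|\arg\lambda-\pi/2|<2\vartheta$. Along a subsequence of the $j$, the functions $F(\ell z,s_j)-F_\infty(\ell z)$ converge to a bounded analytic function. By (5.6) and the Phragmén–Lindelöf principle, this limit is $O(|z|^{-3})$ on $i\mathbb R_+$.

Now $-iF(i\sigma,T)=\mathfrak m(\sigma,T)$. So $-iF_\infty(i\sigma)$ is bounded and monotone, and has a limit as $\sigma\to0$. Consequently,
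$$\limsup_{j\to\infty}\big(\mathfrak m(2K\ell\sigma,s_j)-\mathfrak m(K\ell\sigma,s_j)\big)\le C(K\sigma)^{-3}.$$
Insert this in (5.1) and let $K\to\infty$. We get $\ell^{1/2}\mathsf b(i\ell\sigma,s_j)\to0$ for every $\sigma>0$. The analytic functions $\ell^{1/2}\hat b(\ell z,s_j)$ are bounded by $C|z|^{-2}$ on $S$. By Vitali's theorem, they tend to zero throughout its interior.

**Step 5: contradiction.** Apply (5.3) with $t_1=s_j$, $t=t_j$ and $R=C_1\ell$. In the first integral, move the rays into the interior of $S$, at a cost $O(t_j^{-\infty})$. By Step 4 and dominated convergence, this integral is $o(\ell^{3/2})$.

Since $|f|\le C\ell^{9/2}|\lambda|^{-3}+O(t_j^{-\infty})|\lambda|^{-1}$, the second integral is at most $C\tau\ell^{3/2}+O(t_j^{-\infty})$, with $C$ independent of $\tau$. But $|q_\infty(t_j)|=(1+o(1))\ell^{3/2}$. This is impossible for small $\tau$. ∎

### 5.4. The sharp rate

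**Lemma 5.5.** *There is $\varepsilon_0>0$ with the following property. If $T_2$ is large and $\kappa_1(t)\le\varepsilon_0t^{-3/4}$ on $[T_2,T]$, then $n(t)\le Ct^{-3/2}$ and $\kappa_1(t)\le C/t$ on $[T_2,T]$, with $C$ independent of $T$.*

*Proof.* For small $\varepsilon_0$, (5.3) holds with $R=0$ and $t_1=T_2$. For $\tau>0$,
$$\int_{\gamma_0}e^{-i\omega\tau}d\omega=\int_{\gamma_0}\lambda^2e^{-i\omega\tau}d\omega=0,\qquad\int_{\gamma_0}\lambda e^{-i\omega\tau}d\omega=\frac{\sqrt\pi}2e^{-3\pi i/4}\tau^{-3/2}. \tag{5.7}$$
Subtracting $\beta(0,T_2)$, we see that the first term of (5.3) is $O(t^{-3/2})$ for $t\ge T_2+1$. In the same way, $q-q_\infty$ contributes $O(s^{-\infty})\min(\tau^{-1/2},\tau^{-3/2})$ to the inner integral, where $\tau=t-s$. Lemma 5.2 gives
$$\int_{\gamma_0}|e^{-i\omega\tau}\lambda\beta^2|\,|d\omega|\le C_2\kappa_1(s)^2s^2t^{-3/2}, \tag{5.8}$$
with $C_2$ independent of $T_2$. Since $n\le\kappa_1$ covers the interval $[T_2,T_2+1]$, we obtain, after enlarging $C_2$,
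$$t^{3/2}n(t)\le C+C_2\int_{T_2}^t\kappa_1(s)^2s^2n(s)\,ds.$$
If $C_2\varepsilon_0^2\le\frac14$, Gronwall's inequality gives $n\le Ct^{-5/4}$. Hence $\kappa_1\le C/t$, and the last integral is bounded. ∎

*Proof of Theorem 3.1.* Lemma 5.4 implies $\kappa_1=o(t^{-3/4})$. So Lemma 5.5 applies on $[T_2,\infty)$, and $|\beta|\le C/(1+s|\lambda|^2)$ on $\gamma_0$.

The transfer matrix of (4.2) from $T_2$ to $s$ is analytic and uniformly bounded for $|\lambda|\le2s^{-1/2}$, because $q$ is integrable. Cauchy's estimates give, on $\gamma_0$,
$$\beta=\beta_0(s)+\beta_1(s)\lambda+O(s|\lambda|^2),\qquad\beta_0=O(1),\quad\beta_1=O(s^{1/2}).$$
For $|\lambda|\ge s^{-1/2}$, this expansion follows from the boundedness of $\beta$. Thus
$$f=f_0+f_1\lambda+f_2\lambda^2+O(s^{-1/2}|\lambda|^3),\qquad f_1=\beta_1'=O(s^{-3/2}).$$
In (5.3), use this expansion and (5.7) for $s\le t/2$, and use (5.8) for $s\ge t/2$. Expand $\beta(\cdot,T_2)$ to third order. The result is $g_1=c_*t^{-3/2}+O(t^{-2})$, with
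$$c_*=\frac{e^{-\pi i/4}}{4\sqrt\pi}\lim_{s\to\infty}\beta_1(s). \tag{5.9}$$

It remains to estimate increments on $[t',t'+1]$ for large $t'$. By (5.7), the first term of (5.3) and the part $s\le t'/2$ of the second have derivatives $O(t^{-5/2})$. For $s\ge t'/2$, the kernel arising from $\lambda q^*\beta^2$ is $O(t^{-3})$, and its $t$-derivative is $O(t^{-7/2}\tau^{-1/2})$. Its integral therefore has derivative $O(t^{-3})$.

Finally, write
$$q-q_\infty=\frac{q_1(s)}{\lambda}+O\Big(\frac{s^{-\infty}}{|\lambda|\langle\lambda\rangle}\Big).$$
The remainder produces a kernel $O(t^{-\infty}\tau^{-1/4})$ with derivative $O(t^{-\infty}\tau^{-5/4})$. Its contribution is thus $O(t^{-\infty})$ in $C^{3/4}$. The first term produces a multiple of $\int_{t'/2}^tq_1(s)(t-s)^{-1/2}ds$, which is $O(t^{-\infty})$ in $C^{1/2}$.

Hence $g_1$ is uniformly $C^{1/2}$ for large $t$. By Lemma 4.2, $q_1$ is then $O(t^{-\infty})$ in $C^{1/4}$. Its half-integral is therefore $O(t^{-\infty})$ in $C^{3/4}[t',t'+1]$. This proves (3.1). ∎

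*Proof of Proposition 3.3.* Here we may take $w=0$, $\mathcal G=I$ and $T_0=0$. The constants in Lemmas 5.2 and 5.5 are then uniform for small $\varepsilon$.

Given $T_3$, continuous dependence gives $|g_1(s)|\le(1+s)^{-2}$ on $[0,T_3]$ for small $\varepsilon$. Then $\kappa_1\le C/t$ on $[1,T_3]$, with an absolute constant. Fix $T_2$ large, and then take $T_3$ so large that the conclusion of Lemma 5.5 strictly improves its hypothesis for $t\ge T_3$. A continuity argument gives $|g_1|\le C(1+t)^{-3/2}$ uniformly in $\varepsilon$.

By (A.1), $\|g_1\|_{L^2}=O(\varepsilon)$. Splitting at $t=1/\varepsilon$ gives $\|g_1\|_{L^1}=O(\varepsilon^{1/2})$. Since $\beta_0'=ig_1$ and $\beta_1'=i\bar g_1\beta_0^2$, we obtain
$$\lim_{s\to\infty}\beta_1(s)=-2i\int_0^\infty xu_0\,dx+O(\varepsilon^{3/2}).$$
Now apply (5.9). ∎

## 6. The spectral functions

From now on, we assume only that $u$ is global and satisfies (3.1), and we take $\lambda_*=1$. The mass is bounded by (A.1). Both $q$ and $\partial_\lambda q$ satisfy (3.1) uniformly on $\Omega$.

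Fix a large $T$. For $T\le s\le t\le\infty$, let $(A,B)=(A,B)(s;t,\lambda)$ solve
$$\partial_sA=\lambda qB,\qquad\partial_sB=i\omega B+q^*A,\qquad(A,B)|_{s=t}=(1,0).$$
For $t=\infty$, this means the corresponding Volterra equation.

**Lemma 6.1.** *For $\lambda\in\Omega$ with $\operatorname{Im}\omega\le0$,*
$$|A-1|+\langle\lambda\rangle|B|\le Cs^{-1/2}\langle\lambda\rangle^{-1/2},\qquad|\partial_\lambda A|+\langle\lambda\rangle|\partial_\lambda B|\le C\langle\lambda\rangle^{1/2}.$$
*For $t=\infty$, the second estimate is understood as a local Lipschitz bound.*

*Proof.* Let $p(s)=-\int_s^te^{-i\omega(s'-s)}q^*(s')\,ds'$ and $h=\min(1,1/|\omega|)$. The average of $q^*$ over $[s,s+h]$ has derivative $O(s^{-5/2}h^{-1/4})$, and it differs from $q^*$ by $O(s^{-5/2}h^{3/4})$. Integrate the averaged part by parts, doing so only on $s'\ge s+1/|\omega|$ when $|\omega|\le1$. This gives
$$|p|\le Cs^{-1/2}\langle\lambda\rangle^{-3/2},\qquad|\lambda p|\le Cs^{-1}\langle\lambda\rangle^{-1/2},\qquad|\partial_\lambda p|\le C\langle\lambda\rangle^{-1/2}.$$
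Write $B=pA+\tilde B$. Then
$$A=1-\int_s^t\lambda q(pA+\tilde B)\,ds',\qquad\tilde B=\int_s^te^{-i\omega(s'-s)}\lambda pq(pA+\tilde B)\,ds'.$$
In the norm $|A|+\langle\lambda\rangle^{3/2}|\tilde B|$, the kernel is $O(s'^{-3/2}\langle\lambda\rangle^{-1/2})$ and its $\lambda$-derivative is $O(s'^{-3/2}\langle\lambda\rangle^{1/2})$. Gronwall's inequality finishes the proof. ∎

Constancy of Wronskians gives, with $A,B$ evaluated at $(T;t)$,
$$a(t)=Aa(T)-\lambda Bb(T),\qquad e^{-i\omega t}b^*(t)=e^{-i\omega T}\big(Ab^*(T)-Ba^*(T)\big). \tag{6.1}$$

**Lemma 6.2.** *Let $\mathcal K$ be the part in $\Omega$ of the union of a compact subset of $\overline{\mathbb C_+}$ and a sector $\varepsilon\le\arg\lambda\le\pi-\varepsilon$. There are a continuous function $d$ and a unimodular constant $a_\infty$ such that*
$$|a(\lambda,t)-d(\lambda)|\le Ct^{-1/2},\qquad|a(\lambda,t)-a_\infty|\le C\langle\lambda\rangle^{-1/2},\qquad\lambda\in\mathcal K,\ t\ge T. \tag{6.2}$$
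*Uniformly in $t$, $a$ is locally Lipschitz on $\overline{\mathbb C_+}\cap\Omega$, and $e^{-i\omega t}b^*$ is locally Lipschitz on $\bar{\mathcal D}_2$. Moreover, $b=O(t^{-1/2})$ on $[0,\frac12]$.*

*Proof.* By (2.2), $a(T)=a_\infty+O(1/\lambda)$ and $b(T)=O(1/\lambda)$ on $\mathcal K$.

In $\bar{\mathcal D}_2$, the Lipschitz bounds and the second estimate in (6.2) follow from (6.1). Then (4.2) shows that $b$ is bounded on $\mathcal K\cap\bar{\mathcal D}_2$. The Wronskian $d=A(t;\infty)a(t)-\lambda B(t;\infty)b(t)$ is independent of $t$, which gives the first estimate.

In $\mathcal D_1$, the vector $(b,a)$ is bounded in $t$ by (2.1). The constant $e^{i\omega t}(A^*(t;\infty)b-B^*(t;\infty)a)$ must therefore vanish. This yields the global relation
$$(b,a)(t)=d\cdot(B^*,A^*)(t;\infty),\qquad d=\frac{a(T)}{A^*(T;\infty)},\qquad\lambda\in\bar{\mathcal D}_1\cap\Omega. \tag{6.3}$$
The remaining claims follow from Lemma 6.1. The two definitions of $d$ agree on $i\mathbb R_+$, since both equal $\lim a$. ∎

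By (4.4), $r_t=r+O(t^{-1/2})$ on compact subsets of $(-\infty,\frac12]$ where $d\ne0$. Since $\mathcal G-I=O(t^{-\infty})$, the functions $d$ and $r$ are the limits in Theorem 3.2.

The function $d$ is analytic in $\mathcal D_2$, and $d(0)=1$. It has countably many interior zeros, and its real zeros form a null set by the boundary uniqueness theorem. By (6.2), its zeros with bounded real part form a bounded set. Thus $\mathcal V$ is a closed null set.

Under Assumption 2.1, Lemma 5.1(a) gives $0\notin\mathcal V$. By (6.3), $r=0$ for small $\lambda\ge0$. As $\lambda\uparrow0$, equation (4.4), the Lipschitz bound on $a$ and dominated convergence give
$$r(\lambda)=r(\lambda)+r(-\lambda)-2r(0)=2\int_T^\infty(e^{-i\omega s}-1)\,q^*(s,0)\,ds+o(\lambda).$$
Since $q^*(s,0)=-i\bar c_*s^{-3/2}+O(s^{-2})$, the right side is $8\sqrt\pi e^{-\pi i/4}\bar c_*\lambda+o(\lambda)$. This proves (3.3).

## 7. Transformations of the RH problem

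Let $x>0$ and $x/t\in\mathcal I$, with $t$ large. Write
$$\lambda=\lambda_0+\xi+iy,\qquad z=\sqrt{8t}\,(\lambda-\lambda_0),\qquad|e^{t\Phi}|=e^{-8t\xi y}.$$
By Lemma 6.2 and compactness, there is a small $\eta>0$ such that $d$ and $a=a(\cdot,t)$ are bounded away from zero on the cone $|\xi|\le2\eta y$, uniformly in $x/t$. Put
$$r_0=r_t(\lambda_0),\qquad\nu_0=\frac1{2\pi}\ln(1-\lambda_0|r_0|^2)=-\frac1\pi\ln|a(\lambda_0)|.$$
The same lemma gives
$$|r_0-r_t(0)|\le C|\lambda_0|,\qquad|r_t(0)|\le Ct^{-1/2}. \tag{7.1}$$

### 7.1. A scalar factorization

On the line $\xi=0$, oriented upward, define $L=\log(a/a_\infty)$ for $y>0$, with $L\to0$ at infinity, and $L=-L^*$ for $y<0$. Lemma 6.2 and Cauchy's estimates give $|L'|\le C\langle\lambda\rangle^{-3/2}$. Set
$$\delta(\lambda)=\exp\Big(\frac1{2\pi i}\int_{\lambda_0-i\infty}^{\lambda_0+i\infty}\frac{L(s)\,ds}{s-\lambda}\Big)\times\begin{cases}1,&\xi>0,\\ a_\infty,&\xi<0.\end{cases}$$
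Then $\delta^{\pm1}$ are uniformly bounded and $\delta^*=1/\delta$. On the upper half of the line, $\delta_{\rm left}=a\,\delta_{\rm right}$. For real $\lambda>\lambda_0$, integration by parts gives
$$\log\delta(\lambda)=-i\nu_0\ln(\lambda-\lambda_0)+\frac i\pi\operatorname{Re}\int_{\lambda_0}^{\lambda_0+i\infty}\log(\lambda-s)\,dL(s). \tag{7.2}$$
Let $i\varphi_0$ be the value of the last term at $\lambda_0$, and put $\delta_0=e^{i\varphi_0}(\lambda-\lambda_0)^{-i\nu_0}$. Since $L$ is Lipschitz on each half of the line,
$$\delta-\delta_0=O\big(|\lambda-\lambda_0|(1+|\ln|\lambda-\lambda_0||)\big),\qquad\xi>0. \tag{7.3}$$
The same bound holds for $\delta-a(\lambda_0)\delta_0$ when $\xi<0<y$.

### 7.2. Removal of the poles

Let $Ye^{-i\lambda x\sigma_3}$ solve the $x$-equation at time $t$, with $Y|_{x=0}=\mathcal G(t,\lambda)$. Let $\phi$ be the first column of $Y$. By its Volterra equation, $\phi$ is bounded as $\lambda\to\infty$ nontangentially in $\mathbb C_+$. For $y>0$, define
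$$m=(\phi/a,\ \psi)\,\delta^{-\sigma_3}\quad(\xi>0),\qquad m=(\phi,\ \psi/a)\,\delta^{-\sigma_3}\quad(\xi<0).$$
Then $\det m=1$, and $m$ has no jump across $\xi=0$. For $y<0$, set
$$m=\begin{pmatrix}m_{22}^*&m_{21}^*/\lambda\\ \lambda m_{12}^*&m_{11}^*\end{pmatrix}.$$
The matrices $X$, $Y$ and $\delta^{\sigma_3}$ are invariant under this reflection.

Since $T$ is large, $|A(T;t)|\ge\frac12$ on $\bar{\mathcal D}_2$. From (6.1) and $AA^*-\lambda BB^*=1$,
$$e^{i\omega t}\beta(t)=\frac{e^{i\omega T}b(T)}{A\,a}+\rho(\lambda),\qquad\rho:=-e^{i\omega T}\frac{B^*}A.$$
The function $\rho$ is analytic on $\bar{\mathcal D}_2$. By Lemma 6.1, $|\rho'|\le C\langle\lambda\rangle^{-1/2}$ on $(-\infty,0]$. For $y\ge0$, define
$$R_1=r_t\delta^{-2},\qquad R_1^0=r_0\delta_0^{-2}\qquad(\xi>0),$$
$$R_2=-\Big(\frac{e^{i\omega T}b(T)}{A\,a}+\rho(\operatorname{Re}\lambda)\Big)\delta^2,\qquad R_2^0=-\frac{\bar r_0\,\delta_0^2}{1-\lambda_0|r_0|^2}\qquad(\xi<0).$$
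We abbreviate
$$\mathsf L(v)=\begin{pmatrix}1&0\\ve^{t\Phi}&1\end{pmatrix},\qquad\mathsf U(v)=\begin{pmatrix}1&ve^{-t\Phi}\\0&1\end{pmatrix}.$$
Comparison at $x=0$ gives, for $\xi>0$ and $\xi<0$ respectively,
$$m\,\mathsf L(\lambda R_1)=X\delta^{-\sigma_3},\qquad m\,\mathsf U(R_2)=Y\,\mathsf U\big(\rho(\lambda)-\rho(\operatorname{Re}\lambda)\big)\,\delta^{-\sigma_3}. \tag{7.4}$$
The right sides are regular at all zeros of $a$, and the first is regular at $\lambda_*$. They agree with their reflections on the real axis. Thus zeros of $a$ outside the cone have no further effect.

**Lemma 7.1.** *For $j=1,2$, we have $|\bar\partial R_j|\le C\langle\lambda\rangle^{-1/2}$ when $|\xi|\ge\eta y$. When $\eta y\le|\xi|\le2\eta y$,*
$$|R_j-R_j^0|\,e^{-8t|\xi|y}\le C\frac{\ln t}{\sqrt t}\,|z|^{1/2}\langle z\rangle^{-5/2}. \tag{7.5}$$

*Proof.* The first claim follows from $\bar\partial R_1=w\delta^{-2}$ and $\bar\partial R_2=-\frac12\rho'(\operatorname{Re}\lambda)\delta^2$.

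In the region of (7.5), $8t|\xi|y\ge c|z|^2$. Suppose first that $\lambda\in\bar{\mathcal D}_2$. By (6.1) and Lemma 6.1, the coefficients of $\delta^{\mp2}$ in $R_j$ differ from their values at $\lambda_0$ by at most $C|\lambda-\lambda_0|e^{C|\lambda|^2}$. Together with (7.3), this gives (7.5).

Suppose next that $\lambda\in\mathcal D_1$. Then $|\lambda|,|\lambda_0|\le|\lambda-\lambda_0|$ and $0\le\operatorname{Im}\omega\le8\xi y$. By (6.3), $q^*a^{-2}=q^*(s,0)+O(|\lambda|s^{-3/2})$ for all $s\ge T$. Since $\int_0^\infty\min(1,|\omega|s)s^{-3/2}ds\le C|\lambda|$, equation (4.4) yields
$$|r_{t'}(\lambda)-r_{t'}(0)|\le C|\lambda|e^{C|\lambda|^2+8t'\xi y},\qquad T\le t'\le t. \tag{7.6}$$
For $|z|\le1$, use (7.6) with $t'=t$. For $|z|\ge1$, use it with $t'=t/2$, together with
$$|r_t-r_{t/2}|\,e^{-8t\xi y}\le Ct^{-3/2}\int_{t/2}^te^{-8(t-s)\xi y}ds\le Ct^{-1/2}\langle z\rangle^{-2}. \tag{7.7}$$
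In both cases, (7.1) and (7.3) complete the proof. ∎

### 7.3. Local model

We use the parabolic cylinder model [6], in the form given in [3, Section 6]. With parameter $|\lambda_0|^{1/2}r_0$, it provides a matrix $m^{\lambda_0}$ of determinant one, analytic off the cross $|\xi|=|y|$, with the following properties.

Let $P$ be the analytic continuation of $m^{\lambda_0}$ from the top sector to $\mathbb C_+$, and from the bottom sector to $\mathbb C_-$. In the two horizontal sectors, $P^{-1}m^{\lambda_0}$ equals
$$\mathsf L(\lambda_0R_1^0),\qquad\mathsf U(R_2^0),\qquad\mathsf L(\lambda_0R_2^{0*}),\qquad\mathsf U(R_1^{0*}) \tag{7.8}$$
in the first, second, third and fourth quadrants about $\lambda_0$. Uniformly for bounded $\lambda_0<0$ and $r_0$,
$$|m^{\lambda_0}-I|\le\frac{C|r_0|}{\langle z\rangle},\qquad\lim_{\lambda\to\infty}2i\lambda\,m^{\lambda_0}_{12}=\sqrt{\frac{\nu_0}{2|\lambda_0|t}}\;e^{i\alpha_0}, \tag{7.9}$$
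where
$$\alpha_0=\frac\pi4-\arg r_0-\arg\Gamma(i\nu_0)+4t\lambda_0^2+\nu_0\ln(8t)+2\varphi_0.$$

## 8. Final steps

Let $\chi$ be a smooth function of $|\xi|/|y|$ that vanishes for $|\xi|\le\eta|y|$ and equals one for $|\xi|\ge2\eta|y|$. In the four quadrants about $\lambda_0$, define $H$ to be
$$\mathsf L\big(\chi(\lambda R_1-\lambda_0R_1^0)\big),\quad\mathsf U\big(\chi(R_2-R_2^0)\big),\quad\mathsf L\big(\chi(\lambda R_2^*-\lambda_0R_2^{0*})\big),\quad\mathsf U\big(\chi(R_1^*-R_1^{0*})\big).$$
By (7.4) and (7.8), the matrix $\hat m=mHP^{-1}$ is locally bounded, and continuous away from $\lambda_0$. The matrices in (7.8) commute with $\bar\partial H$, so
$$\bar\partial\hat m=\hat mW,\qquad W=m^{\lambda_0}(\bar\partial H)(m^{\lambda_0})^{-1}.$$

**Lemma 8.1.** *With $e_2=(0,1)^T$,*
$$\iint|We_2|\,dA\le C\frac{\ln t}t,\qquad\sup_{\lambda'}\iint\frac{|W(\lambda)|}{|\lambda-\lambda'|}\,dA\le C\frac{\ln t}{\sqrt t}.$$

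*Proof.* The matrix $W$ is supported in $|\xi|\ge\eta|y|$. There, set
$$\mathsf w=(\ln t)\,|z|^{-1/2}\langle z\rangle^{-5/2}+\langle\lambda\rangle^{-1/2}e^{-8t|\xi y|}.$$
Lemma 7.1 and the bound $|\bar\partial\chi|\le C/|\lambda-\lambda_0|$ give $|\bar\partial H_{12}|\le C\mathsf w$ and $|\bar\partial H_{21}|\le C\langle\lambda\rangle\mathsf w$. Since $m_{12}^{\lambda_0}=O(\langle\lambda\rangle^{-1})$, it follows that $|We_2|\le C\mathsf w$ and $|W|\le C\langle\lambda\rangle\mathsf w$.

The first term of $\mathsf w$ has integral $O(t^{-1}\ln t)$. So does the second, because its integral is at most
$$C\int\langle\xi\rangle^{-1/2}\min\big(|\xi|,(t|\xi|)^{-1}\big)\,d\xi.$$

For the other estimate, use $\langle\lambda\rangle\le C\langle z\rangle$ and change variables to $z=z_1+iz_2$, which produces a factor $t^{-1/2}$. The first term of $\mathsf w$ then gives a uniformly bounded integral times $\ln t$. For the second, use $|z-z'|\ge|z_1-z_1'|^{7/8}|z_2-z_2'|^{1/8}$ and integrate in $z_2$. What remains is $C\int\langle z_1\rangle^{-3/8}|z_1-z_1'|^{-7/8}dz_1$, which is uniformly bounded. ∎

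### 8.1. Asymptotics of $\hat m$

For large $t$, the equation
$$\mathcal N(\lambda)=I+\frac1\pi\iint\frac{\mathcal N(s)W(s)}{\lambda-s}\,dA(s)$$
has a continuous solution $\mathcal N=I+O(t^{-1/2}\ln t)$. Since $W$ vanishes in a cone about the line $\xi=0$, dominated convergence gives, as $\lambda\to\lambda_0+i\infty$,
$$\mathcal N\to I,\qquad\lim\lambda\,\mathcal N_{12}=O(t^{-1}\ln t). \tag{8.1}$$

For fixed $x$ and $t$, the function $\hat m\mathcal N^{-1}$ is entire and $O(e^{C|\lambda|^2})$. It is bounded on the six rays
$$\arg(\lambda-\lambda_0)=\pm\frac\pi6,\ \pm\frac\pi2,\ \pm\frac{5\pi}6.$$
Indeed, far out on the upper rays, $\phi$, $\psi$ and $1/a$ are bounded. So are $\lambda R_1e^{t\Phi}$ on the right ray, by the argument for (7.6)–(7.7), and $\lambda R_2e^{-t\Phi}$ on the left ray, by its definition. The lower rays follow by reflection, since $\lambda\psi_1$ is bounded.

Consecutive rays meet at the angle $\pi/3<\pi/2$. The Phragmén–Lindelöf and Liouville theorems therefore give $\hat m=\mathcal C\mathcal N$, where $\mathcal C$ is independent of $\lambda$ and $\det\mathcal C=1$.

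### 8.2. Asymptotics of $u$

On the upper half of the line $\xi=0$, the second column of $\mathcal C\mathcal Nm^{\lambda_0}$ is $\delta_{\rm right}\psi$. By (2.2), $\mathcal C_{12}=0$. Equations (2.2), (7.9) and (8.1) now give
$$u(x,t)=\mathcal C_{11}^2\bigg(\sqrt{\frac{\nu_0}{2|\lambda_0|t}}\;e^{i\alpha_0}+O\Big(\frac{\ln t}t\Big)\bigg).$$

At $\lambda=0$, we have $\mathcal C\mathcal Nm^{\lambda_0}=X\delta^{-\sigma_3}$ and $X_{11}=1$. By (7.1) and (7.9), $m^{\lambda_0}(0)=I+O(t^{-1/2})$. Hence
$$\mathcal C_{11}=\delta(0)^{-1}+O(t^{-1/2}\ln t).$$
By (7.2), $|\delta(0)|=1$ and
$$2\varphi_0-2\arg\delta(0)=\nu_0\ln\lambda_0^2+\frac2\pi\operatorname{Re}\int_{\lambda_0}^{\lambda_0+i\infty}\log\Big(1-\frac{\lambda_0}s\Big)\,dL(s).$$
This proves (3.2) with $r_0$ and $a(\cdot,t)$ in place of $r(\lambda_0)$ and $d$.

It remains to pass to the limits. We have $r_0-r(\lambda_0)=O(t^{-1/2})$. The quantity $\sqrt{\nu_0/|\lambda_0|}\,e^{-i\arg r_0-i\arg\Gamma(i\nu_0)}$ is $\bar r_0$ times a smooth function of $|\lambda_0||r_0|^2$, so it changes by $O(t^{-1/2})$. Since $\nu_0-\nu=O(|\lambda_0|t^{-1/2})$, the term $\nu_0\ln(8t\lambda_0^2)$ changes by $O(t^{-1/2}\ln t)$.

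Finally, $L-\log(d/a_\infty)$ is uniformly Lipschitz and $O(t^{-1/2})$ on the half-line. Split the integral at $\operatorname{Im}s=t^{-1/2}$ and integrate by parts on the upper piece. Both pieces change by $O(t^{-1/2}\ln t)$. The total change in $u$ is thus $O(t^{-1}\ln t)$, which completes the proof of Theorem 3.2. ∎

## Appendix A. Proof of Lemma 2.2

We close the conservation laws as in [2, 8], using the gauge of [17]. Let $v=e^{-\frac{3i}4\int_0^x|u|^2}u$ and $\tilde g=g_1-\frac{3i}4|g_0|^2g_0$, and define
$$\mathcal P=\int_0^\infty\Big(\operatorname{Im}(\bar vv_x)+\frac14|v|^4\Big)dx,\qquad E=\int_0^\infty\Big(|v_x|^2-\frac1{16}|v|^6\Big)dx.$$
Integration by parts, valid for $u\in C_tH^2\cap C_t^1L^2$, gives
$$\begin{aligned}M'&=2\operatorname{Im}(\bar g_0\tilde g),\\ \mathcal P'&=\big|\tilde g-\tfrac i4|g_0|^2g_0\big|^2-\operatorname{Im}(\bar g_0g_0'),\\ E'&=-2\operatorname{Re}(\bar g_0'\tilde g)-\tfrac12(M')^2.\end{aligned} \tag{A.1}$$

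Suppose that $M\le M_*<2\pi$ on $[t_0,t]$. Extend $v$ to $x<0$ by $g_0e^{Kx}$, with $K$ large. The sharp Gagliardo–Nirenberg inequality on the line [16],
$$\|v\|_{L^6}^6\le\frac4{\pi^2}\|v\|_{L^2}^4\|v_x\|_{L^2}^2, \tag{A.2}$$
shows that $\|v_x\|_{L^2}^2\le C(1+\max(E,0))$. Also $|\mathcal P|\le C\|v_x\|_{L^2}$. With $J=\|\tilde g\|_{L^2(t_0,t)}$, the identities (A.1) imply
$$\|v_x(t)\|_{L^2}^2\le C(1+J),\qquad J^2\le C(1+\|v_x(t)\|_{L^2}).$$
Thus $J$ and $\|u(t)\|_{H^1}$ are bounded in terms of $M_*$, $\|u(t_0)\|_{H^1}$ and $\|g_0\|_{H^1}$. For $t_0=0$, we have $M(t)\le M(0)+2J\|g_0\|_{L^2}$, and a continuity argument proves (b).

For (a), it remains to bound the $H^2$ norm on finite intervals. Following [11], put $v_1=e^{i\int_x^\infty|u|^2}u$ and $v_2=\partial_xv_1+\frac i2|u|^2v_1$. Then
$$(i\partial_t+\partial_x^2)v_1=-iv_1^2\bar v_2,\qquad(i\partial_t+\partial_x^2)v_2=iv_2^2\bar v_1.$$
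By the first equation and (A.1), $v_2$ has a weak Neumann trace bounded by $C(1+|g_1|)$. The even extension of $v_2$ therefore solves a Schrödinger equation on $\mathbb R$ whose source is a measure of total variation at most $C(1+|g_1|)$. The dispersive estimate gives
$$\|v_2(t)\|_{L^\infty}\le C+C\int_0^t(t-s)^{-1/2}\big(1+\|v_2(s)\|_{L^\infty}\big)\,ds.$$
Hence $\|u_x\|_{L^\infty}$ is bounded on finite intervals.

The function $v_3=u_t-g_0'e^{-x}$ satisfies a homogeneous Dirichlet condition and
$$\partial_tv_3=i\partial_x^2v_3+\partial_x(2|u|^2v_3+u^2\bar v_3)+O_{L^2}(1).$$
The energy estimate, justified by difference quotients in $t$, is
$$\frac d{dt}\|v_3\|_{L^2}^2\le C(1+\|u_x\|_{L^\infty})(1+\|v_3\|_{L^2}^2).$$
So $u_t$, and hence $u_{xx}$, stays bounded in $L^2$ on finite intervals. Therefore $T_{\max}=\infty$. ∎
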